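\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bbR{{\mathbb {R}}}

\begin{document}


\title{A short proof of convolution estimates for flat curves in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Oberlin's convolution estimates for affine arclength on flat curves in $\bbR^2$, $\bbR^3$ and $\bbR^4$. The same proof removes the $\epsilon$ from his Lorentz estimate in $\bbR^3$ and supplies the missing endpoints in $\bbR^4$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix $d\in\{2,3,4\}$ and a function $\phi\in C^{(d)}(a,b)$ whose $d$th derivative is positive and nondecreasing. Put
\[
\gamma (t) =\Big(t,\frac{t^2}{2} ,\dots ,\frac{t^{d-1}}{(d-1)!},\phi (t)\Big),\qquad
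D=\frac{d(d+1)}2,\qquad \omega=(\phi^{(d)})^{1/D}.
\]
The image of $\omega(t)\,dt$ under $\gamma$ is the affine arclength measure $\lambda$. Our standing hypothesis is that, for some constant $A$,
\begin{equation}\label{mid}
\big(\omega(t)\,\omega(t')\big)^{1/2}\le A\,\omega\big(\tfrac{t+t'}{2}\big),\qquad t,t'\in(a,b).
\end{equation}
This allows $\gamma$ to be flat to infinite order at an endpoint; examples are given in \cite{BOS2}. The following statement collects Theorems 1.2--1.4 of \cite{O3}.

\begin{theorem}[Oberlin]\label{old}
Assume \eqref{mid}. Convolution with $\lambda$ maps

\noindent{\rm (i)} $L^{3/2,3}$ to $L^3$ if $d=2$;

\noindent{\rm (ii)} $L^{3/2,2-\epsilon}$ to $L^2$, for $0<\epsilon<2$, if $d=3$;

\noindent{\rm (iii)} $L^p$ to $L^q$, for $\frac1p-\frac1q=\frac1{10}$ and $\frac4{10}<\frac1p<\frac7{10}$, if $d=4$.

\noindent The operator norms are bounded in terms of $A$ and, in {\rm (iii)}, of $p$.
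\end{theorem}

The aim of this note is a simpler proof. What we prove is the following.

\begin{theorem}\label{d=2}
If $d=2$ and \eqref{mid} holds, then
\[
\|\lambda\ast f\|_{3}\le C(A)\,\|f\|_{3/2,3}.
\]
\end{theorem}

\begin{theorem}\label{d=3}
If $d=3$ and \eqref{mid} holds, then
\[
\|\lambda\ast f\|_{2}\le C(A)\,\|f\|_{3/2,2}.
\]
\end{theorem}

\begin{theorem}\label{d=4}
If $d=4$ and \eqref{mid} holds, then
\[
\|\lambda\ast f\|_{10/3}\le C(A)\,\|f\|_{5/2,10/3}.
\]
Consequently $\|\lambda\ast f\|_q\le C(A)\|f\|_p$ whenever $\frac1p-\frac1q=\frac1{10}$ and $\frac4{10}\le\frac1p\le\frac7{10}$.
\end{theorem}

\noindent A few remarks will place these results and their proof.

\noindent(a) We use the Lorentz norms
\[
\|f\|_{p,q}=\Big(\frac qp\int_0^\infty\big(\tau^{1/p}f^*(\tau)\big)^q\,\frac{d\tau}\tau\Big)^{1/q},
\]
where $f^*$ is the decreasing rearrangement of $|f|$. They do not increase with $q$, so Theorems \ref{d=2}--\ref{d=4} contain Theorem \ref{old}. For this class of curves the case $\epsilon=0$ of (ii) and the endpoints of (iii) appear to be new; the latter are asked for in \cite{O3}. For Lorentz estimates on nondegenerate and polynomial curves see \cite{BS}, \cite{DLW} and \cite{St}.

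\noindent(b) The proof in \cite{O3} carries the weight $\omega$ through Christ's method of refinements \cite{C}. This takes two weighted sublevel set lemmas and a separate estimate for each position of a parameter among the others. The passage to Lorentz spaces is quoted from \cite{BOS1}, \cite{O2} when $d=2$ and from \cite{C2}, \cite{DLW} when $d=3$. The closest later work is that of Dendrinos and Stovall \cite{DS}. Using refinements with ordered parameters, they prove restricted weak type endpoint estimates in every dimension for a wider class of curves with essentially log-concave torsion. Such estimates give (iii), but not (i) or (ii). Their strong type endpoint estimates concern monomial-like curves.

\noindent(c) Three changes shorten the argument. First, we use affine arclength as the parameter. The Jacobian then dominates a plain Vandermonde determinant, and the weights and the cases disappear. Second, we keep Christ's idea of alternating the operator with its adjoint, but we integrate over the starting point instead of selecting it. A one-dimensional inequality then takes the place of the refinements. Third, the resulting estimates are unbalanced, so that one summation lemma gives all three Lorentz bounds. As it stands, the argument does not reach $d\ge5$.

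\noindent(d) Several ingredients are borrowed, although we prove them all. The estimate \eqref{key2} is the one used for $d=2$ in \cite{O3} and goes back to \cite{O1}. In the proof of Lemma \ref{geom}, the Jacobian bound \eqref{jac} and the idea of iterating \eqref{mid} are taken from \cite{O3}, and the injectivity argument is Steinig's \cite{Ste} (see also \cite{DM}). Lemma \ref{rev} is a case of the reversed Hardy--Littlewood--Sobolev inequality of \cite{B} and \cite{DZ}, and we derive it from Carlson's inequality, much as in \cite{CDDFH}. Gressman \cite{G} applied a determinant inequality of the same kind to averages over hypersurfaces. That unbalanced estimates for sets lead to Lorentz bounds is a principle familiar from \cite{BOS1} and \cite{C2}.

We deduce the theorems from three lemmas in \S\ref{proofs} and prove the lemmas in \S\ref{lemmas}.

\section{Proofs of Theorems}\label{proofs}

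All functions below are nonnegative and Borel, and $E,F\subset\bbR^d$ are Borel sets of finite Lebesgue measure. Constants implied by $\lesssim$ depend only on $A$ and on the exponents involved. By monotone convergence we may shrink $(a,b)$ and so assume that $\lambda$ is finite.

Let $s=s(t)$ be a primitive of $\omega$, let $I$ be its range, and define $\Gamma$ on $I$ by $\Gamma(s(t))=\gamma(t)$. Convolution with $\lambda$ and its adjoint are
\[
Tf(x)=\int_I f\big(x-\Gamma(s)\big)\,ds,\qquad T^*g(y)=\int_I g\big(y+\Gamma(s)\big)\,ds .
\]
Given $E$, we always write $u=T\chi_E$. Thus
\[
u(x)=|S(x)|,\qquad\text{where}\quad S(x)=\{r\in I:x-\Gamma(r)\in E\}.
\]
Let $V(s_1,\dots,s_d)=\prod_{i<j}|s_j-s_i|$. The curve enters only through the next lemma.

\begin{lemma}\label{geom}
For any signs $\varepsilon_j=\pm1$ and any $z\in\bbR^d$,
\[
\int_{I^d}f\Big(z+\sum_{j=1}^d\varepsilon_j\Gamma(s_j)\Big)\,V(s_1,\dots,s_d)\,ds_1\cdots ds_d\lesssim\|f\|_1 .
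\]
\end{lemma}

The second lemma passes from sets to functions.

\begin{lemma}\label{sum}
Let $1<p<\infty$ and $2\le q<\infty$, and let $\mu,\nu>0$ satisfy $\mu+\nu=q/p$ and $\mu>1/p$. If
\[
\int_F T^*\big((T\chi_E)^{q-1}\big)\lesssim|F|^\mu\,|E|^\nu
\]
for all $E$ and $F$, then $\|Tf\|_q\lesssim\|f\|_{p,q}$.
\end{lemma}

We also need two elementary bounds. Let $S\subset\bbR$ have finite measure and let $c_1,\dots,c_k\in\bbR$, with $k\le3$. At least half of $S$ lies at distance at least $|S|/12$ from every $c_i$. Hence
\begin{equation}\label{el1}
\int_S\prod_{i=1}^k|r-c_i|\,dr\gtrsim|S|^{k+1}.
\end{equation}
Since the larger of $|r-c_1|$ and $|r-c_2|$ is at least $|c_1-c_2|/2$, the same observation gives
\begin{equation}\label{el2}
\int_S|r-c_1|\,|r-c_2|\,dr\gtrsim|c_1-c_2|\,|S|^2 .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{d=2}]
Apply \eqref{el1} with $k=1$ to $S(y+\Gamma(s))$, and then Lemma \ref{geom}. For every $y$ this gives
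\begin{equation}\label{key2}
T^*(u^2)(y)\lesssim\int_{I^2}\chi_E\big(y+\Gamma(s)-\Gamma(r)\big)\,|r-s|\,dr\,ds\lesssim|E|.
\end{equation}
So Lemma \ref{sum} applies with $p=3/2$, $q=3$ and $\mu=\nu=1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{d=4}]
Here and for $d=3$ we use one more lemma.

\begin{lemma}\label{rev}
If $\kappa>0$ and $h\ge0$ on $\bbR$, then
\[
\Big(\int h\Big)^{\kappa+2}\lesssim\iint\big(h(s)\,h(s')\big)^{1+\kappa/2}\,|s-s'|^\kappa\,ds\,ds' .
\]
\end{lemma}

Fix $y\in\bbR^4$ and $s,s'\in I$, and put $S=S(y+\Gamma(s))$ and $S'=S(y+\Gamma(s'))$. We have
\[
V(r,s,s',r')=|s-s'|\cdot|r-s|\,|r-s'|\cdot|r'-r|\,|r'-s|\,|r'-s'| .
\]
By \eqref{el1}, first in $r'$ and then in $r$, the integral of $V$ over $(r,r')\in S\times S'$ is $\gtrsim|s-s'|\,|S|^3|S'|^4$. The other order of integration gives $|s-s'|\,|S|^4|S'|^3$. Taking the geometric mean,
\[
\big(u(y+\Gamma(s))\,u(y+\Gamma(s'))\big)^{7/2}\,|s-s'|\lesssim\int_S\int_{S'}V(r,s,s',r')\,dr'\,dr .
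\]
Integrate in $s$ and $s'$, and use Lemma \ref{rev} with $\kappa=1$ and $h(s)=u(y+\Gamma(s))^{7/3}$ on $I$, $h=0$ elsewhere. The result is
\[
\big(T^*(u^{7/3})(y)\big)^3\lesssim\int_{I^4}\chi_E\big(y+\Gamma(s)-\Gamma(r)\big)\,\chi_E\big(y+\Gamma(s')-\Gamma(r')\big)\,V ,
\]
where the integral is in $r,s,s',r'$. Now integrate in $y$ and substitute $z=y+\Gamma(s)-\Gamma(r)$. By Lemma \ref{geom},
\[
\|T^*(u^{7/3})\|_3^3\lesssim\int_E\Big(\int_{I^4}\chi_E\big(z+\Gamma(r)-\Gamma(s)+\Gamma(s')-\Gamma(r')\big)\,V\Big)dz\lesssim|E|^2 .
\]
H\"older's inequality gives $\int_FT^*(u^{7/3})\lesssim|F|^{2/3}|E|^{2/3}$. So Lemma \ref{sum} applies with $p=5/2$, $q=10/3$ and $\mu=\nu=2/3$, which proves the first assertion.

In particular $T$ maps $L^{5/2}$ to $L^{10/3}$. So does $T^*$, which is $T$ conjugated by the reflection $x\mapsto-x$. By duality $T$ maps $L^{10/7}$ to $L^{5/3}$, and the Riesz--Thorin theorem gives the second assertion.
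\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{d=3}]
By \eqref{el2},
\[
u(y+\Gamma(s))^2\,|s-s'|^2\lesssim\int_I\chi_E\big(y+\Gamma(s)-\Gamma(r)\big)\,V(r,s,s')\,dr .
\]
Multiply by $u(y+\Gamma(s'))^2$ and integrate in $s$ and $s'$. Lemma \ref{rev}, with $\kappa=2$ and $h(s)=u(y+\Gamma(s))$ on $I$, gives
\[
\big(T^*u(y)\big)^4\lesssim\int_{I^3}\chi_E\big(y+\Gamma(s)-\Gamma(r)\big)\,u\big(y+\Gamma(s')\big)^2\,V .
\]
Integrate in $y$, substitute $z=y+\Gamma(s)-\Gamma(r)$ again, and apply Lemma \ref{geom} to $u^2$:
\[
\|T^*u\|_4^4\lesssim\int_E\Big(\int_{I^3}u\big(z+\Gamma(r)-\Gamma(s)+\Gamma(s')\big)^2\,V\Big)dz\lesssim|E|\,\|u\|_2^2 .
\]
On the other hand,
\[
\|u\|_2^2=\int_ET^*u\le|E|^{3/4}\,\|T^*u\|_4 .
\]
These norms are finite because $\lambda$ and $|E|$ are. Therefore $\|T^*u\|_4\lesssim|E|^{7/12}$, and $\int_FT^*u\lesssim|F|^{3/4}|E|^{7/12}$. So Lemma \ref{sum} applies with $p=3/2$, $q=2$, $\mu=3/4$ and $\nu=7/12$.
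\end{proof}

\section{Proofs of lemmas}\label{lemmas}

\begin{proof}[\bf Proof of Lemma \ref{geom}]
Since $V$ is symmetric and the signs are arbitrary, it is enough to bound the integral over $s_1<\dots<s_d$. Write $s_j=s(t_j)$, so that $t=(t_1,\dots,t_d)$ ranges over
\[
U=\{a<t_1<\dots<t_d<b\}.
\]
The map $\Phi(t)=\sum_j\varepsilon_j\gamma(t_j)$ has Jacobian $\pm J(t)$, where
\[
J(t)=\det\big(\gamma'(t_1),\dots,\gamma'(t_d)\big).
\]
By the change of variables formula, it suffices to show that
\begin{equation}\label{goal}
V(s_1,\dots,s_d)\prod_{j=1}^d\omega(t_j)\lesssim J(t)\quad\text{on }U,
\end{equation}
and that $\Phi$ is one-to-one on $U$.

Up to a positive constant, $J(t)/V(t)$ is the divided difference of $\phi'$ at $t_1,\dots,t_d$. The classical Hermite--Genocchi formula (see \cite{dB}) expresses this divided difference as an average of $\phi^{(d)}$:
\[
J(t)=c_d\,V(t)\int_\Delta\phi^{(d)}(\theta_1t_1+\dots+\theta_dt_d)\,d\theta .
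\]
Here $c_d>0$ and $d\theta$ is Lebesgue measure on the simplex $\Delta=\{\theta_j\ge0,\ \sum\theta_j=1\}$. In particular $J>0$ on $U$.

Put $\tau_n=t_d-2^{-n}(t_d-t_1)$ and $\rho_n=\omega(\tau_n)/\omega(t_d)\le1$. As $\tau_{n+1}$ is the midpoint of $\tau_n$ and $t_d$, \eqref{mid} gives $\rho_{n+1}\ge A^{-1}\rho_n^{1/2}$. Hence $\rho_4\gtrsim\rho_0^{1/16}\ge\rho_0^{1/D}$, because $D\le10$. On the part of $\Delta$ where $\theta_d\ge15/16$ we have $\sum\theta_jt_j\ge\tau_4$. Since $\phi^{(d)}=\omega^D$ is nondecreasing,
\begin{equation}\label{jac}
J(t)\gtrsim V(t)\,\omega(\tau_4)^D\gtrsim V(t)\,\omega(t_1)\,\omega(t_d)^{D-1}.
\end{equation}
Monotonicity also gives $s_j-s_i\le\omega(t_d)(t_j-t_i)$ for each of the $D-d$ pairs $i<j$, and $\prod_j\omega(t_j)\le\omega(t_1)\,\omega(t_d)^{d-1}$. So \eqref{jac} implies \eqref{goal}.

Now suppose that $\Phi(t)=\Phi(t')$ for distinct $t,t'\in U$. Then $\int g\,\gamma'=0$, where
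\[
g=\sum_{j=1}^d\varepsilon_j\big(\chi_{[t'_j,\infty)}-\chi_{[t_j,\infty)}\big).
\]
This is an integer-valued step function with compact support in $(a,b)$. It is not zero, since it jumps at any point belonging to just one of the sets $\{t_j\}$ and $\{t_j'\}$. Its total variation is at most $2d$, while $m$ changes of sign require variation at least $2m+2$. Thus $g$ changes sign at most $d-1$ times.

Cut $(a,b)$ at the sign changes and, if more pieces are needed, inside an interval where $g\neq0$. We obtain consecutive intervals $I_1,\dots,I_d$ on each of which $g$ does not change sign and is not almost everywhere zero. The vectors $w_k=\int_{I_k}g\,\gamma'$ have sum zero. But $J>0$ on $U$, so
\[
\det(w_1,\dots,w_d)=\int_{I_1\times\dots\times I_d}g(x_1)\cdots g(x_d)\,J(x)\,dx\neq0,
\]
a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{sum}]
Let $f\in L^{p,q}$. For $k\in\mathbb Z$ put
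\[
E_k=\{f^*(2^{k+1})<f\le f^*(2^k)\},\qquad c_k=2^{k/p}f^*(2^k),\qquad v_k=2^{-k/p}\,T\chi_{E_k}.
\]
Then $|E_k|\le2^{k+1}$, $\sum c_k^q\lesssim\|f\|_{p,q}^q$, and $Tf\le\sum c_kv_k$ almost everywhere. With $\delta=\mu-1/p>0$, the hypothesis for $F=E_j$ and $E=E_k$ gives
\[
\int v_j\,v_k^{q-1}\lesssim2^{j(\mu-1/p)}\,2^{k(\nu-(q-1)/p)}=2^{-\delta(k-j)}.
\]
By monotone convergence we may consider only finitely many $k$. For nonnegative numbers $a_j$, telescoping the $q$th powers of the tails gives the standard inequality
\[
\Big(\sum_ja_j\Big)^q\le q\sum_ja_j\Big(\sum_{k\ge j}a_k\Big)^{q-1}.
\]
Use this with $a_j=c_jv_j$, and then Minkowski's inequality in $L^{q-1}(v_j\,dx)$:
\[
\int\Big(\sum_jc_jv_j\Big)^q\le q\sum_jc_j\int\Big(\sum_{k\ge j}c_kv_k\Big)^{q-1}v_j
\lesssim\sum_jc_j\Big(\sum_{k\ge j}2^{-\delta(k-j)/(q-1)}c_k\Big)^{q-1}.
\]
By the inequalities of H\"older and Young for sequences, the right side is $\lesssim\sum c_j^q$.
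\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{rev}]
We may assume that $h$ is bounded, has compact support, and is not almost everywhere zero. Put
\[
m=1+\frac\kappa2,\qquad G=\int h^m,\qquad M(s')=\int h(s)^m\,|s-s'|^\kappa\,ds .
\]
For $s'\in\bbR$ and $R>0$, H\"older's inequality with the weight $R^\kappa+|s-s'|^\kappa$ gives
\[
\Big(\int h\Big)^m\le\big(R^\kappa G+M(s')\big)\Big(\int\frac{ds}{(R^\kappa+|s-s'|^\kappa)^{2/\kappa}}\Big)^{\kappa/2}
\lesssim\big(R^\kappa G+M(s')\big)\,R^{-\kappa/2}.
\]
Choosing $R^\kappa=M(s')/G$ and squaring, we get $(\int h)^{\kappa+2}\lesssim G\,M(s')$. Multiply by $h(s')^m/G$ and integrate in $s'$.
\end{proof}

\end{document}
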